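# Lowering the degree of an inaccessible cardinal in one step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmody proved that an α-inaccessible cardinal can be forced to remain α-inaccessible without being (α+1)-inaccessible. Her proof forces the GCH, then adds a club, and then forces with an Easton product along the club. We give a short proof using one partial order and one factorization lemma.

## 1. Introduction

We work in ZFC. A cardinal κ is *α-inaccessible* if it is strongly inaccessible and, for every β < α, it is a limit of β-inaccessible cardinals. The first main theorem of Carmody's dissertation [1, Theorem 1] is the following; see also [2].

**Theorem.** *If κ is α-inaccessible, then there is a forcing extension in which κ is α-inaccessible but not (α+1)-inaccessible.*

We prove this for all κ and α, with no hypothesis on the ground model. In our extension κ is the least α-inaccessible cardinal.

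### Previous work

The only proof I know is Carmody's. As given in [1], it has three stages:

1. An iteration forces the GCH up to κ while preserving inaccessibles.
2. A second forcing adds a club C ⊆ κ that avoids the α-inaccessibles.
3. An Easton product, defined from C, destroys the inaccessibles that are not limit points of C and preserves those that are.

Each stage has its own preservation argument. Her sketch of the generalization to meta-ordinal degrees [1, Theorem 9] uses only the last two stages. The pattern of first making κ non-Mahlo and then forcing again also occurs in related work of Hamkins and Solberg [6] and of Gitik, Hayut and Karagila [4].

### What is new

The contribution is the proof. We collapse each α-inaccessible δ < κ directly, and let the generic filter choose the cardinal to which δ is collapsed. Each condition promises that all later choices will lie above its height.

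Below a suitable condition, this forcing is the product of a small forcing and a closed forcing. That one fact preserves both the inaccessibility of κ and the witnesses to its degree. The proof needs no GCH, iteration, generic club, Easton supports or Δ-system argument. It also needs no preservation argument at points below κ where the forcing accumulates, because the witnesses lie in intervals containing no coordinates of the forcing.

Several ingredients are borrowed. Letting the generic choose among forcings is the idea of Hamkins's lottery sums [5]. Two observations also appear in Carmody's proof: the supremum of a short increasing sequence of large ordinals is singular, and for β < α the next β-inaccessible comes before the next α-inaccessible.

Sections 2 and 3 contain the whole proof. Section 4 shows that the same method covers meta-ordinal degrees and can be made to preserve cofinalities under the GCH. The dissertation's theorems on Mahlo degrees and Mitchell rank (for the latter see also [3]) are separate results and are not treated here.

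### Background

A forcing is *≤η-closed* if every descending sequence of length at most η has a lower bound. We use two textbook facts [7, Chapters 15 and 21].

**(F1)** Forcing of size less than an inaccessible λ preserves the inaccessibility of λ.

**(F2)** Let η be an infinite cardinal, let |S| ≤ η, and let T be ≤η-closed. If g × H is generic for S × T, then every function f: η → Ord in V[g × H] belongs to V[g].

Fact (F2) is the easy case of Easton's lemma. To see it, take an S-name for f in V[H]. The table recording which conditions decide which values is a partial function S × η → Ord, so it lies in V by closure. This table and g determine f.

We also use two absoluteness properties of degrees, valid for any forcing extension V[G].

**(D1)** A cardinal that is β-inaccessible in V[G] is β-inaccessible in V.

**(D2)** If V and V[G] have the same inaccessibles in an interval (ξ, η], then they have the same β-inaccessibles in that interval.

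Both follow by induction on β. For (D1), inaccessibility is downward absolute. For (D2), whether δ ∈ (ξ, η] is a limit of a set depends only on the part of that set in (ξ, δ).

## 2. The forcing

Let κ be inaccessible and let A ⊆ κ be any set of inaccessible cardinals. For δ ∈ A and regular γ < δ, let Col(γ, δ) be the set of sequences of length less than γ with values in δ, ordered by extension. It has size δ and adds a surjection from γ onto δ.

**Definition.** A condition p in ℙ consists of:

- an infinite cardinal $h(p)<\kappa$, called its *height*;
- for each δ ∈ A with $\delta\le h(p)$, an uncountable regular cardinal $\gamma^p_\delta<\delta$ and a sequence $s^p_\delta\in\mathrm{Col}(\gamma^p_\delta,\delta)$.

We call these δ the *coordinates* of p. We put q ≤ p if $h(q)\ge h(p)$ and the following hold for each coordinate δ of q:

- **(a)** if $\delta\le h(p)$, then $\gamma^q_\delta=\gamma^p_\delta$ and $s^q_\delta\supseteq s^p_\delta$;
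- **(b)** if $\delta>h(p)$, then $\gamma^q_\delta>h(p)$.

This relation is transitive, since heights never decrease and a chosen $\gamma_\delta$ never changes. A condition p can be extended to any greater cardinal height below κ: at each new coordinate put $\gamma_\delta=h(p)^+$ and $s_\delta=\varnothing$.

Let G ⊆ ℙ be generic. Cardinal arithmetic is computed in V unless stated otherwise.

**Lemma.** *Suppose that p ∈ G has height η, and that ξ is an infinite cardinal with $2^\xi\le\eta$ and A ∩ (ξ, η] = ∅. Then there is an intermediate extension V[g], by a forcing of size at most $2^\xi$, that contains every function η → Ord of V[G].*

*Proof.* Splitting the coordinates at η identifies the forcing below p with S × T, where

$$S=\{q\le p: h(q)=\eta\},\qquad T=\{q\le p: s^q_\delta=s^p_\delta\text{ for all coordinates }\delta\le\eta\}.$$

Every coordinate of p is at most ξ, so $|S|\le\xi^\xi=2^\xi\le\eta$. By (F2), it suffices to show that T is ≤η-closed.

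Let $\langle q_i:i<\rho\rangle$ be descending in T, with 0 < ρ ≤ η, and let $h=\sup_i h(q_i)<\kappa$. Every δ ∈ A with δ ≤ h is a coordinate of some $q_i$. Otherwise δ = h > η would be the supremum of at most η smaller ordinals, contradicting its regularity.

Define q of height h by keeping the chosen $\gamma_\delta$ at each coordinate and taking the union of the sequences $s^{q_i}_\delta$. At coordinates δ ≤ η nothing changes. At coordinates δ > η, clause (b) gives $\gamma_\delta>\eta$, so the union has length less than the regular cardinal $\gamma_\delta$. Thus q ∈ T.

Finally, $q\le q_i$ for each i. Clause (a) is clear, and clause (b) at δ is inherited from any later $q_j$ having δ as a coordinate. ∎

## 3. Proof of the theorem

Let κ be α-inaccessible. Take A to be the set of α-inaccessibles below κ, and let G be generic for ℙ.

**Step 1: V[G] has no α-inaccessible below κ.** For δ ∈ A, the conditions in G having δ as a coordinate agree on $\gamma_\delta$. By density, the union of their sequences $s_\delta$ maps $\gamma_\delta$ onto δ. So no member of A is inaccessible in V[G], and the claim follows from (D1).

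**Step 2: κ is inaccessible in V[G].** A condition of height ξ extends to one of height $\eta=2^\xi$, and there is no inaccessible in $(\xi,2^\xi]$. By density, the Lemma therefore applies to unboundedly many η < κ.

For each such η, the cardinal κ is inaccessible in the corresponding V[g], by (F1). The models V[g] and V[G] have the same functions η → Ord. Hence in V[G] there is no cofinal map η → κ, and the power set of η is in bijection with an ordinal below κ. Since these η are unbounded, κ is regular and a strong limit in V[G].

**Step 3: for each β < α, κ is a limit of β-inaccessibles in V[G].** Given a condition of height ξ, let η < κ be the least β-inaccessible of V above ξ. Then $2^\xi<\eta$. Also A ∩ (ξ, η] = ∅, because each member of A is a limit of β-inaccessibles. Extend the condition to height η. By density, G contains such extensions for unboundedly many η < κ.

Apply the Lemma to one of them. Any λ ∈ (ξ, η] that is inaccessible in V exceeds $2^\xi$, so it is inaccessible in V[g] by (F1). Since λ ≤ η, it is also inaccessible in V[G]. Thus V and V[G] have the same inaccessibles in (ξ, η]. By (D2), η is β-inaccessible in V[G].

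By Steps 2 and 3, κ is α-inaccessible in V[G]. By Step 1, it is the least α-inaccessible there, so it is not (α+1)-inaccessible. ∎

## 4. Two supplements

Neither of the following is needed for the theorem.

### Meta-ordinal degrees

Carmody extends the hierarchy using *meta-ordinal terms*. These are formal finite sums

$$t=\Omega^{a_1}\cdot b_1+\dots+\Omega^{a_n}\cdot b_n$$

with ordinal coefficients and decreasing ordinal exponents, ordered lexicographically. Write ‖t‖ for the largest ordinal occurring in t. A cardinal δ > ‖t‖ is *t-inaccessible* if it is inaccessible and is a limit of s-inaccessibles for every s < t with ‖s‖ < δ. For example, δ is Ω-inaccessible exactly when it is δ-inaccessible.

**Corollary** ([1, Theorem 9]). *If κ > ‖t‖ is t-inaccessible, then there is a forcing extension in which κ is t-inaccessible but not (t+1)-inaccessible.*

*Proof.* Terms and their order are absolute. Properties (D1) and (D2) hold for all terms simultaneously, now by induction on the cardinal δ.

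Let A be the set of t-inaccessibles in (‖t‖, κ). Steps 1 and 2 show that, in V[G], this interval contains no t-inaccessible and κ is inaccessible.

In Step 3, replace β by a term s < t with ‖s‖ < κ, and start from a height ξ ≥ ‖s‖. Every member of A above ξ is then a limit of s-inaccessibles, which is all that the step requires. ∎

### Preserving cofinalities

The forcing ℙ collapses cardinals. The theorem permits this, and Carmody's GCH preparation may also collapse cardinals. Her other two stages, however, preserve cofinalities over a model of the GCH. Our one-step construction can be modified to do the same.

**Proposition.** *Under the GCH, the extensions in the Theorem and the Corollary can be chosen to preserve all cofinalities.*

*Proof.* In the definition of ℙ, let $s_\delta$ instead be a partial function from δ to 2 of size less than $\gamma_\delta$. Keep the same order, and impose Easton's support requirement:

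$$\sum_{\delta\,:\,\gamma_\delta\le\lambda}|s_\delta|<\lambda\quad\text{for every infinite regular }\lambda.\tag{$*$}$$

The generic now adds δ distinct subsets of $\gamma_\delta$ for each δ ∈ A. So again no member of A remains inaccessible, and Step 1 holds.

The proof of the Lemma also goes through. There are still at most δ possibilities at coordinate δ of S. The factorization holds because (∗) can be checked separately on the two parts of a condition. The lower bound constructed in T satisfies (∗): for λ ≤ η only the unchanged coordinates are counted, and for λ > η we take a union of at most η sets of size less than λ. Steps 2 and 3 now apply verbatim.

The forcing has size κ and keeps κ regular, so all regular cardinals ≥ κ remain regular. If a smaller regular cardinal became singular, then by the argument of Step 2 it would be singular in one of the extensions V[g] by a factor S. It therefore suffices to show that S preserves cofinalities.

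This is Easton's usual argument. For regular λ, split the coordinates of S according to whether $\gamma_\delta\le\lambda$ or $\gamma_\delta>\lambda$. The first factor is λ⁺-c.c., by (∗), the Δ-system lemma and $\lambda^{<\lambda}=\lambda$. The second is ≤λ-closed. Easton's lemma [7, Lemma 15.19] says that every λ-sequence of ordinals added by such a product is added by its first factor. Hence no regular cardinal above λ acquires cofinality λ. Since λ was arbitrary, S preserves cofinalities. ∎
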